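\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sm}{\mathrm{Sm}}

\title{Nilpotent Galois extensions and composita of bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime number. We prove that there is an integer $N$, depending only on $p$, such that for every field containing a primitive $p$-th root of unity, the representations of the maximal pro-$p$ Galois group in $U_N(\F_p)$ detect all elements outside the $(p+1)$-st Zassenhaus subgroup. This extends a consequence of the Merkurjev--Suslin Theorem from nilpotency class $2$ to class $p$, and is a qualitative form of the Kernel Unipotent Conjecture in this range. In arbitrary class, we obtain the same conclusion up to a bounded power of $p$. We also show that, in weights at most $p$, the obstructions to the Koszulity of Galois cohomology disappear at a page of the Eilenberg--Moore spectral sequence which does not depend on the field.
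\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime number, let $F$ be a field containing a primitive $p$-th root of unity, and write $G_F$ for the maximal pro-$p$ quotient of its absolute Galois group $\Gamma_F$. By the Norm Residue Theorem of Rost and Voevodsky \cite{HW}, the ring $H^\bullet(G_F,\F_p)$ has a presentation whose shape is the same for all fields. One would like to find equally uniform laws for the group $G_F$ itself. The laws suggested by Massey products have turned out to be false. The cochain algebra of $G_F$ need not be formal, by Positselski \cite{Pos17} and Merkurjev--Scavia \cite{MS}, and the Massey Vanishing Conjecture fails for odd $p$, by Min\'a\v{c}--T\^an--Tho \cite{MTT}. Pstr\k{a}gowski \cite{Pst} has determined $G_F$ when it is finitely generated. The subject of this paper is a law which requires no finiteness assumption on $F$.

For a pro-$p$ group $G$, let $I$ be the augmentation ideal of $\F_p[[G]]$, and let $G_{(n)}=G\cap(1+I^n)$ be the Zassenhaus filtration. For a profinite group $G$, let $R_N(G)$ be the intersection of the kernels of all continuous homomorphisms from $G$ to the unitriangular group $U_N(\F_p)$. We always have $(G_F)_{(N)}\subset R_N(G_F)$, and the Kernel Unipotent Conjecture of Min\'a\v{c}--T\^an \cite{MT} is the assertion that equality holds. We consider the following weaker version.

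\begin{question}\label{question}
Given $p$ and $n$, is there an integer $N$ such that $R_N(G_F)\subset (G_F)_{(n+1)}$ for all fields $F$ containing a primitive $p$-th root of unity?
\end{question}

In other words, one asks whether the $p$-extensions of a given class, whose Galois groups may need arbitrarily many generators, can be assembled from finitely many kinds of building blocks. The case $n=1$ is Kummer Theory. The case $n=2$ was deduced from the Merkurjev--Suslin Theorem by Min\'a\v{c}--Spira \cite{MSp} and Efrat--Min\'a\v{c} \cite{EM}. We know of no other case in the literature which covers all fields; see \cite{Efr} for free groups and \cite{MT} for rigid fields. For general pro-$p$ groups the answer is negative already when $n=2$, because an extraspecial group of order larger than $|U_N(\F_p)|$ has only abelian images in $U_N(\F_p)$.

\begin{thm}\label{main-kernel}
For every prime $p$, there is an integer $N$ such that
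\[R_N(G_F)\subset (G_F)_{(p+1)}\]
for every field $F$ containing a primitive $p$-th root of unity. Thus Question \ref{question} has a positive answer for all $n\leq p$.
\end{thm}

We also obtain results which need no roots of unity, and which allow higher exponent or arbitrary class. Write $F^{(d)}$ for the compositum of all separable extensions of $F$ of degree at most $d$.

\begin{thm}\label{main-fields}
Let $q$ be a power of $p$, and let $n\geq1$. There is an integer $d=d(q,n)$ such that the following holds for every field $F$ of characteristic different from $p$.

(1) Every Galois extension of $F$ whose group has exponent dividing $q$ and nilpotency class less than $p$ is contained in $F^{(d)}$.

(2) Let $\rho\colon\Gamma_F\to\GL_m(\Z_p)$ be a continuous representation, of any dimension $m$, such that all products $(\rho(g_1)-1)\cdots(\rho(g_{n+1})-1)$ vanish. Then the field cut out by $\rho$ modulo $q$ is contained in $F^{(d)}$.
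\end{thm}

A bound on the exponent alone does not place a Galois extension inside some $F^{(d)}$, even for $F=\Q$; see Checcoli--Zannier \cite{CZ}.

Both theorems are consequences of one statement about functions. A continuous function $h\colon G\to\Z/p^r\Z$ is \emph{polynomial of degree at most $n$} if its linear extension to the group ring vanishes on all products $(g_1-1)\cdots(g_{n+1}-1)$.

\begin{thm}\label{main-functions}
Let $p$ be a prime and let $n\geq 1$. There is an integer $a\geq0$, with $a=0$ if $n\leq p$, and for every $r\geq1$ there is an integer $N$, with the following property. If $F$ is a field containing a primitive $p^r$-th root of unity and $h\colon G_F\to\Z/p^r\Z$ is polynomial of degree at most $n$, then $p^ah$ factors through $G_F/R_N(G_F)$.
\end{thm}

The same method applies to the Koszulity Conjecture of Positselski and Vishik \cite{PV,Pos14}, which predicts that $H^\bullet(G_F,\F_p)$ is a Koszul algebra. The bar complex of the cochains of $G_F$ gives a spectral sequence of Eilenberg--Moore type (see Section \ref{bar-section}) with
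\begin{equation}\label{emss}
E_1^{n,i}=\Tor^{H^\bullet(G_F,\F_p)}_{n-i,\,n}(\F_p,\F_p),\qquad d_e\colon E_e^{n,i}\to E_e^{n-e,i+1}.
\end{equation}
The conjecture says that $E_1^{n,i}=0$ for $i>0$. For any pro-$p$ group one has $E_\infty^{n,i}=0$ for $i>0$, but one-relator groups show that this may happen arbitrarily late, even when $n=2$.

\begin{thm}\label{main-koszul}
For every prime $p$, there is an integer $e$ such that $E_e^{n,i}=0$ for all $n\leq p$, all $i>0$, and all fields $F$ containing a primitive $p$-th root of unity.
\end{thm}

This falls short of the Koszulity Conjecture, which we do not prove. We also leave Question \ref{question} open for $n>p$, and we do not compute $N$, $d$ or $e$.

Here is an outline of the proofs. The case $n=2$ of Question \ref{question} depends on the fact that the generators and the relations of $K_2(F)$ are parametrized by the $F$-points of finitely many varieties. For larger $n$ one needs the same property for the higher syzygies of Galois cohomology, which are not known explicitly. We prove that they come in finitely many algebraic families without finding these families.

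In Section \ref{prelim}, we attach to each polynomial function a cocycle in a filtered bar complex. We then introduce a site whose points are fields, so that finiteness properties of sheaves yield bounds valid for all fields at once. These finiteness properties are discussed in Appendix \ref{appendix}. In Section \ref{finiteness}, we show that algebraic $K$-theory has them, by homological stability for $\GL_m$. Adams operations and the Norm Residue Theorem transfer them to Galois cohomology. A bounded power of $p$ is lost in this step, but nothing is lost when $n\leq p$. In Section \ref{proofs}, we apply the result to the bar complex.

The filtered bar complex is the one that underlies Positselski's work \cite{Pos11,Pos17}. Our use of pseudo-coherence and iterated bar constructions is modeled on the Breen--Deligne resolution \cite[Appendix to Lecture IV]{Sch}, and the site is modeled on that of Faltings. Splitting $K$-theory up to bounded torsion by Adams operations goes back to Soul\'e \cite{Sou}. Explicit presentations of related rational groups were obtained from the homology of $\GL_m$ by Kupers--Rudenko--Sierra \cite{KRS}.

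\subsection*{Notation}
We fix $r\geq1$, and set $\Lambda=\Z/p^r\Z$ and $k=\Q(\mu_{p^r})$. We identify $\mu_{p^r}$ with $\Lambda$. We write $\Sm_k$ for the category of smooth affine $k$-schemes. Complexes are graded cohomologically, and $\tau^{\leq j}$, $\tau^{\geq j}$ are the canonical truncations. A spectrum is \emph{$j$-connective} if its homotopy groups vanish in degrees less than $j$.

\section{Preliminaries}\label{prelim}

\subsection{Polynomial functions and the bar complex}\label{bar-section}

Let $F$ be a field containing a primitive $p^r$-th root of unity, and let $G=G_F$. The Norm Residue Theorem implies that $H^j(G,\Lambda)=H^j(F,\Lambda)$, and that this group surjects onto $H^j(G,\F_p)$ for all $j$.

Let $C^+$ be the complex of normalized continuous $\Lambda$-valued cochains of $G$ of positive degree. Thus $C^1$ consists of the continuous functions vanishing at $1$, and $C^i=(C^1)^{\otimes i}$. This is a complex of free $\Lambda$-modules, so it is the direct sum of a contractible complex and a complex whose differential is divisible by $p$. By the surjectivity above and Nakayama's Lemma, the second summand has zero differential. Hence the cocycles and the coboundaries are free direct summands of $C^+$, and the modules $H^j(F,\Lambda)$ are free.

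The reduced bar complex of $C^+$ is
\[B(G)=\bigoplus_{s\geq1}(C^+[1])^{\otimes s}.\]
It is concentrated in non-negative degrees. We choose signs so that, for $c_i\in C^1$,
\[\partial[c_1|\cdots|c_s]=\sum_i[\cdots|dc_i|\cdots]+\sum_i[\cdots|c_i\cup c_{i+1}|\cdots].\]
The canonical filtration of $C^+$ is multiplicative, so we obtain subcomplexes
\[W_nB(G)=\sum_{j_1+\dots+j_s\leq n}(\tau^{\leq j_1}C^+)[1]\otimes\dots\otimes(\tau^{\leq j_s}C^+)[1].\]
Here all $j_i\geq1$, and $W_nB(G)=0$ for $n\leq 0$. The natural maps $\tau^{\leq j}C^+/\tau^{\leq j-1}C^+\to H^j(F,\Lambda)[-j]$ are quasi-isomorphisms compatible with products. Therefore $W_n/W_{n-1}$ maps quasi-isomorphically to the weight $n$ part of the bar complex of $H^\bullet(F,\Lambda)$. For $r=1$, the spectral sequence of the filtration $W$ is (\ref{emss}). Explicitly,
\begin{equation}\label{page}
E_e^{n,i}=\operatorname{Im}\big[H^i(W_n/W_{n-e})\to H^i(W_{n+e-1}/W_{n-1})\big].
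\end{equation}

\begin{lemma}\label{bar}
(1) Let $h\in C^1$ be polynomial of degree at most $n$. There is a cocycle of degree $0$ in $W_nB(G)$ whose component of length $s=1$ is $h$.

(2) If $r=1$, then $H^i(B(G))=0$ for all $i>0$.
\end{lemma}

\begin{proof}
(1) Define $h_s\in(C^1)^{\otimes s}$ by $h_s(g_1,\dots,g_s)=h((g_1-1)\cdots(g_s-1))$. Then $h_1=h$, and $h_s=0$ for $s>n$. For $c\in C^1$ we have $dc(g,g')=-c((g-1)(g'-1))$. Thus applying $d$ to any one factor of $h_s$ gives $-h_{s+1}$, and $\sum_sh_s$ is a cocycle.

Write $C^1=Z^1\oplus C'$, where $Z^1=\ker d$. The degree $1$ part of $\tau^{\leq j}C^+$ is $Z^1$ for $j=1$ and $C^1$ for $j\geq2$. So, for $s\leq n$, an element of $(C^1)^{\otimes s}$ lies in $W_n$ if all its components with more than $n-s$ factors in $C'$ vanish. As $d$ is split injective on $C'$, it suffices that applying $d$ to any $n-s+1$ distinct factors gives zero. For $h_s$, this operation gives $\pm h_{n+1}=0$.

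(2) A basic tensor in $B(G)$ is a word of $t\geq 1$ letters from $C^1$, with or without a bar in each of its $t-1$ gaps. The cup product part of $\partial$ preserves $t$ and erases bars. On words of $t$ letters it is the differential of the tensor product of $(C^1)^{\otimes t}$ with $t-1$ copies of the complex $\F_p\xrightarrow{\sim}\F_p$. It is therefore acyclic for $t\geq2$, while for $t=1$ the complex is concentrated in degree $0$. The other part of $\partial$ increases $t$. Since $G$ is a pro-$p$ group, every element of $C^1$ is polynomial. Hence $B(G)$ is the union of the subcomplexes spanned by the words of total polynomial degree at most $m$. On such a subcomplex $t\leq m$, and filtering by $t$ proves (2).
\end{proof}

\subsection{A site whose points are fields}\label{site-section}

Let $\cX$ be the category whose objects are the finite \'etale morphisms $U=(\tilde X\to X)$ of $k$-schemes of finite type, and whose morphisms are commutative squares. It has finite limits, which are computed componentwise. For a finitely generated field $F/k$ with a chosen algebraic closure $\bar F$, let $U(F)$ be the set of commutative squares from $(\Spec\bar F\to\Spec F)$ to $U$. A \emph{covering} of $U$ is a finite family $\{U_i\to U\}$ such that $\coprod U_i(F)\to U(F)$ is surjective for all such $F$.

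The functor $U\mapsto U(F)$ preserves finite limits. Hence coverings form a pretopology, and $F$ defines a point of the resulting site. The stalk of a presheaf $\Phi$ at this point is the filtered colimit
\[\Phi_F=\varinjlim\Phi(\tilde V\to V),\]
where $V$ runs over the smooth affine models of $F$, and $\tilde V$ runs over the connected finite \'etale covers of $V$ with an $\bar F$-point above the generic point.

\begin{lemma}\label{points}
An abelian sheaf on $\cX$ is zero if all its stalks $\Phi_F$ are zero.
\end{lemma}

\begin{proof}
Let $x$ be a section over $U=(\tilde X\to X)$. Let $\eta$ be a generic point of $X$ and let $F=k(\eta)$. There are finitely many $u\in U(F)$ above $\eta$. Each of them factors through a morphism $(\tilde V_u\to V)\to U$ along which $x$ pulls back to zero. We may take for $V$ a common smooth open neighborhood of $\eta$ in $X_{\mathrm{red}}$. The image of $\tilde V_u$ in $\tilde X\times_XV$ is the connected component containing $u$. These morphisms thus form a covering of $(\tilde X\times_XV\to V)$. By Noetherian induction applied to $X\setminus V$, the section $x$ vanishes on a covering of $U$.
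\end{proof}

Let $D$ be the derived category of sheaves of $\Lambda$-modules on $\cX$. All coverings being finite, Appendix \ref{appendix} applies to $D$, and we use its terminology.

For a presheaf $\Phi$ of $\Lambda$-modules on $\Sm_k$, let $\Phi^\sharp$ be the sheafification of its left Kan extension along $X\mapsto(X\xrightarrow{=}X)$. Then $(\Phi^\sharp)_F=\Phi(F)$, where $\Phi(F)=\varinjlim_V\Phi(V)$. Indeed, both sides commute with colimits in $\Phi$, and they agree on representable presheaves. By Lemma \ref{points}, the functor $\Phi\mapsto\Phi^\sharp$ is exact and commutes with tensor products.

If $Z$ is a presheaf of spaces or of spectra on $\Sm_k$, we apply this functor to the chains of $Z$ with coefficients in $\Lambda$, and denote the result by $\Lambda[Z]\in D$. The stalk at $F$ of $H^{-i}(\Lambda[Z])$ is $H_i(Z(F),\Lambda)$.

\subsection{Motivic cohomology and $K$-theory}\label{motivic-section}

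Let $\Z(j)$ be the motivic complex of weight $j$, viewed as a presheaf of complexes on $\Sm_k$. For a field $F$, the complex $\Z(j)(F)$ has no cohomology above degree $j$. We set
\[\Lambda(j)=(\Lambda\otimes^L\Z(j))^\sharp\in D,\qquad \cH^j=H^j_{\text{\'et}}(-,\Lambda)^\sharp.\]
The sheaves $\cH^j$ are flat, by Section \ref{bar-section}. In its Beilinson--Lichtenbaum form \cite{HW}, the Norm Residue Theorem gives $\Lambda(j)\simeq\tau^{\leq j}R\Gamma_{\text{\'et}}(-,\Lambda)^\sharp$. Thus $\Lambda(0)=\Lambda$, and for $j\geq1$ there is a distinguished triangle
\begin{equation}\label{triangle}
\Lambda(j-1)\to\Lambda(j)\to\cH^j[-j]\to\Lambda(j-1)[1].
\end{equation}

Fix an integer $g\geq2$ whose class generates $\F_p^\times$. We need the following known result.

\begin{thm}\label{tower}
There is a tower $\dots\to K^2\to K^1\to K^0$ of presheaves of spectra on $\Sm_k$, where $K^0$ is algebraic $K$-theory localized at $p$, such that:

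(1) $K^j(F)$ is $j$-connective for every field $F$;

(2) $K^j/K^{j+1}\simeq\Z_{(p)}(j)[2j]$;

(3) the tower has an endomorphism $\psi$ which acts on $K^j/K^{j+1}$ as multiplication by $g^j$.
\end{thm}

This is the slice tower of the motivic spectrum $KGL_{(p)}$. Properties (1) and (2) follow from Levine's identification of it with the homotopy coniveau tower \cite{Lev}. The endomorphism $\psi$ is induced by the stable Adams operation $\psi^g$ of \cite{Rio}. It acts on each slice by a scalar, since the endomorphism ring of the motivic Eilenberg--Mac Lane spectrum with $\Z_{(p)}$-coefficients is $\Z_{(p)}$, and the scalar is read off from the powers of the Bott element.

\section{Finiteness of Galois cohomology}\label{finiteness}

\begin{lemma}\label{k-finite}
The objects $\Lambda[K^1]$ and $\Lambda[K^2]$ of $D$ are pseudo-coherent.
\end{lemma}

\begin{proof}
Suppose first that $Z_\bullet$ is a simplicial presheaf of spaces such that every $\Lambda[Z_t]$ is pseudo-coherent. Then $\Lambda[|Z_\bullet|]$ is pseudo-coherent, by Lemma \ref{pseudo}. Indeed, the $t$-th layer of the skeletal filtration is a retract of $\Lambda[Z_t][t]$, and the quotient by the $t$-skeleton lies in $D^{\leq-t-1}$.

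Now let $E$ be a presheaf of $1$-connective spectra such that $\Lambda[\Omega^\infty E]$ is pseudo-coherent. We claim that $\Lambda[E]$ is pseudo-coherent. Set $Z^{(s)}=\Omega^\infty\Sigma^sE$. Then $Z^{(s+1)}$ is the realization of the bar construction $[t]\mapsto(Z^{(s)})^t$. By the previous paragraph, Lemma \ref{pseudo} and induction, all $\Lambda[Z^{(s)}]$ are pseudo-coherent. The cofiber of $\Sigma^{-s}\Sigma^\infty Z^{(s)}\to E$ is $s$-connective, by the Freudenthal Suspension Theorem. The claim follows from Lemma \ref{pseudo}.

The nerve of $\GL_m$ is a simplicial object of $\Sm_k$, so $\Lambda[B\GL_m]$ is pseudo-coherent. For every infinite field $F$, the map $H_i(\GL_m(F),\Z)\to H_i(\GL(F),\Z)$ is bijective for $i\leq m$; see \cite{NS}. As this range does not depend on $F$, the object $\Lambda[B\GL]$ is pseudo-coherent. On fields, $B\GL\to\Omega^\infty\tau_{\geq1}K$ is a homology isomorphism, and $K^1$ is the $p$-localization of $\tau_{\geq1}K$. By the claim, $\Lambda[K^1]$ is pseudo-coherent.

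On fields, $K^1/K^2$ is the $p$-localization of $\mathbb G_m[1]$, whose infinite loop space is $B\GL_1$. The claim shows that $\Lambda[K^1/K^2]$ is pseudo-coherent, and hence so is $\Lambda[K^2]$.
\end{proof}

\begin{lemma}\label{adams}
Let $b\leq j<J$. Multiplication by the non-zero integer
\[\delta(b,j,J)=\prod_{b\leq i<J,\ i\neq j}(g^j-g^i)\]
on $K^j/K^{j+1}$ factors through $K^b/K^J$.
\end{lemma}

\begin{proof}
Set $P(x)=\prod_{b\leq i<j}(x-g^i)$ and $Q(x)=\prod_{j<i<J}(x-g^i)$. By Theorem \ref{tower}(3) and induction on the number of layers, $P(\psi)$ is null on $K^b/K^j$ and $Q(\psi)$ is null on $K^{j+1}/K^J$. Therefore $P(g^j)$ kills the boundary map $\Sigma^{-1}(K^b/K^j)\to K^j/K^{j+1}$, and multiplication by $P(g^j)$ extends to a map $u\colon K^b/K^{j+1}\to K^j/K^{j+1}$. Dually, multiplication by $Q(g^j)$ lifts to a map $v\colon K^j/K^{j+1}\to K^j/K^J$. The composite
\[K^j/K^{j+1}\xrightarrow{v}K^j/K^J\to K^b/K^J\to K^b/K^{j+1}\xrightarrow{u}K^j/K^{j+1}\]
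is multiplication by $P(g^j)Q(g^j)=\delta(b,j,J)$.
\end{proof}

We must compare the chains of the spectrum $K^j/K^{j+1}$ with its reduction modulo $p^r$. Set
\[M_j=\Lambda[K^j/K^{j+1}][-j]\in D^{\leq0}.\]
The $\Z$-module structure given by Theorem \ref{tower}(2) yields a map
\[\mu_j\colon M_j\to\Lambda(j)[j].\]
The stalk at $F$ of its fiber is $\Lambda\otimes_\Z T\otimes_\Z\Z(j)(F)[j]$, where $T=\tau_{\geq1}(H\Z\wedge H\Z)$ and the tensor products are derived. The homotopy groups of $T$ are finite, and they have no $p$-torsion in degrees less than $2p-2$. Filtering $T$ by its Postnikov tower, we obtain two facts.
\begin{enumerate}
\item[(a)] The cone of $\mu_j$ lies in $D^{\leq1-2p}$.
\item[(b)] The cone of $\mu_{j_1}\otimes\dots\otimes\mu_{j_s}$ lies in $D^{\leq0}$, and its $i$-th cohomology sheaf is killed by a power of $p$ which depends only on $p$, $i$ and $s$.
\end{enumerate}

\begin{prop}\label{key}
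For every $n\geq1$ there is an integer $a_0\geq0$, independent of $r$ and equal to $0$ if $n\leq p$, with the following property. For all positive integers $j_1,\dots,j_s$ with sum $m\leq n$, the object
\begin{equation}\label{layer}
(\cH^{j_1}\otimes\dots\otimes\cH^{j_s})[s-m]
\end{equation}
is $p^{a_0}$-small.
\end{prop}

\begin{proof}
Suppose that $n\leq p$. Let $1\leq j\leq p$, and set $b=\min(j,2)$ and $J=j+p-1$. Every $i\neq j$ with $b\leq i<J$ satisfies $0<|i-j|<p-1$. Thus $\delta(b,j,J)$ is prime to $p$, and $K^j/K^{j+1}$ is a retract of $K^b/K^J$, by Lemma \ref{adams}. Consider the triangle
\[\Lambda[K^b][-J]\to\Lambda[K^b/K^J][-J]\to\Lambda[K^J][1-J].\]
The first term is small by Lemma \ref{k-finite}. The third term lies in $D^{\leq-1}$ by Theorem \ref{tower}(1). Hence the middle term is small, and so is its retract $M_j[1-p]$. By (a), the object $\Lambda(j)[j][1-p]$ is small. This also holds for $j=0$.

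It now follows from (\ref{triangle}) that $\cH^j[1-p]$ is small for $1\leq j\leq p$. By Lemma \ref{tensor}, so is $(\cH^{j_1}\otimes\dots\otimes\cH^{j_s})[1-p]$. Since $s-m\geq1-p$, the object (\ref{layer}) is small.

Now let $n$ be arbitrary. By (\ref{triangle}), the object (\ref{layer}) is an iterated extension of $2^s$ shifts of tensor products of the $\Lambda(i)$, with $0\leq i\leq n$. By (b) and Lemma \ref{basic}, it suffices to show that an object
\[M=(M_{i_1}\otimes\dots\otimes M_{i_t})[c],\qquad i_1,\dots,i_t\geq1,\quad c\in\Z,\]
is $p^{a'}$-small for some $a'$ independent of $r$. For every $J>\max i_l$, Lemma \ref{adams} shows that multiplication by $\prod_l\delta(1,i_l,J)$ on $M$ factors through $\Lambda[K^1/K^J]^{\otimes t}[c']$, where $c'=c-\sum i_l$. The map
\[\Lambda[K^1]^{\otimes t}\to\Lambda[K^1/K^J]^{\otimes t}\]
has pseudo-coherent source, and its cone lies in $D^{\leq-J-1}$. So $\Lambda[K^1/K^J]^{\otimes t}[c']$ is small as soon as $J\geq-c'$. We fix such a $J$, independently of $r$, and take for $a'$ the $p$-adic valuation of $\prod_l\delta(1,i_l,J)$.
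\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We first turn the complexes of Section \ref{bar-section} into complexes of sheaves on $\cX$. The covers $\tilde X\to X$ were included in the site for this purpose: they account for the dependence of cochains on a base point.

Let $U=(\tilde X\to X)$ be an object of $\cX$. For a geometric point $x$ of $\tilde X$, write $\pi_x$ for the \'etale fundamental group of $X$ at the image of $x$. Consider the families $(c_x)$, where $c_x$ is a normalized continuous $i$-cochain of $\pi_x/R_N(\pi_x)$ with values in $\Lambda$, which are compatible with all \'etale paths in $\tilde X$. Continuous homomorphisms preserve the subgroups $R_N$, so these families form a presheaf on $\cX$. Let $\cC_N^i$ be the associated sheaf.

The sheaves $\cC_N^i$, $i\geq1$, form a differential graded algebra $\cC_N^+$ without unit. Its stalk at $F$ is the algebra of normalized cochains of positive degree of $G_F/R_N(G_F)$. To see this, note that every homomorphism $\Gamma_F\to U_N(\F_p)$ factors through the fundamental group of some model $V$, and that every cochain is invariant under conjugation by an open subgroup.

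Set $\cC^+=\varinjlim_N\cC_N^+$. Its stalk at $F$ is the complex $C^+$ of Section \ref{bar-section}. When $X$ and $\tilde X$ are connected, a $j$-cocycle of $\pi_x$ has a class in $H^j_{\text{\'et}}(X,\Lambda)$. This defines a map of sheaves $H^j(\cC^+)\to\cH^j$ for $j\geq1$, which is an isomorphism on stalks.

Let $\cB_N$ and $\cB=\varinjlim\cB_N$ be the reduced bar complexes of $\cC_N^+$ and $\cC^+$, and define $W_n\cB$ as in Section \ref{bar-section}. The stalk of $W_n\cB$ at $F$ is $W_nB(G_F)$.

\begin{prop}\label{bar-small}
For every $n\geq1$ there is an integer $a\geq0$, independent of $r$ and equal to $0$ if $n\leq p$, such that $W_n\cB$ is $p^a$-small.
\end{prop}

\begin{proof}
Filter $W_n\cB$ by the $W_m\cB$, and filter each quotient by the length $s$. By Section \ref{bar-section} and Lemma \ref{points}, this exhibits $W_n\cB$ as an iterated extension of the objects (\ref{layer}), one for each sequence of positive integers with sum at most $n$. There are fewer than $2^n$ such sequences. By Proposition \ref{key} and Lemma \ref{basic}(2), we may take $a=2^na_0$.
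\end{proof}

\begin{lemma}\label{char-zero}
If $F$ is a field containing a primitive $p^r$-th root of unity, there is a field $F'$ containing $k$ such that $G_{F'}\simeq G_F$.
\end{lemma}

\begin{proof}
We may assume that $F$ is perfect of characteristic $\ell>0$, where $\ell\neq p$. Adjoin to the fraction field of the ring of Witt vectors of $F$ a compatible system of $p$-power roots of $\ell$. The resulting field $F'$ is henselian, with residue field $F$ and $p$-divisible value group, and it contains $\mu_{p^r}$. Every Galois $p$-extension of $F'$ is therefore unramified, and $G_{F'}\simeq G_F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-functions}]
Let $a$ be as in Proposition \ref{bar-small}. The complexes $Y_N=\operatorname{Coker}(\cB_N\to\cB)$ are concentrated in non-negative degrees and have colimit zero, so they form a null system. Hence there is an $N$ such that $p^a$ kills the natural map
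\begin{equation}\label{null-map}
W_n\cB\to Y_N
\end{equation}
in $D$. This $N$ depends only on $p$, $n$ and $r$.

Let $F$ and $h$ be as in the statement. Subtracting a constant, we may assume that $h(1)=0$. By Lemma \ref{char-zero}, we may assume that $F$ contains $k$. The function $h$ comes from a polynomial function on a finite quotient of $G_F$, and the corresponding Galois extension descends to a subfield $F_0$ which is finitely generated over $k$. Since $R_N(G_F)$ maps into $R_N(G_{F_0})$, we may assume that $F=F_0$.

Let $z\in W_nB(G_F)$ be the cocycle given by Lemma \ref{bar}(1). Taking $H^0$ of the stalk of (\ref{null-map}) at $F$, we find that $p^az$ has zero class in $H^0((Y_N)_F)$. As $Y_N$ has no terms of negative degree, $p^az$ lies in the image of $(\cB_N)_F$. Its component of length one is $p^ah$, which is thus a function on $G_F/R_N(G_F)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-kernel}]
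An element $\sigma\in G_F$ belongs to $(G_F)_{(p+1)}$ if and only if $h(\sigma)=h(1)$ for every polynomial function $h\colon G_F\to\F_p$ of degree at most $p$. Apply Theorem \ref{main-functions} with $n=p$ and $r=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-fields}]
Let $F'=F(\mu_{p^r})$. The fixed field of $R_N(\Gamma_{F'})$ is generated by extensions of $F$ of degree at most $p^r|U_N(\F_p)|$. It thus suffices to find $r$ and $N$, depending only on $q$ and $n$, such that $R_N(\Gamma_{F'})$ acts trivially on the extensions in the statement.

(1) Let $p^r=q$. We may assume that the extension is finite. The image $P$ of $\Gamma_{F'}$ in its Galois group has class less than $p$ and exponent dividing $q$. The Lazard correspondence \cite{Laz} gives a Lie ring $L$, of class less than $p$ and killed by $q$, and a bijection $\log\colon P\to L$ under which multiplication is given by the Baker--Campbell--Hausdorff formula.

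Let $\lambda\colon L\to\Lambda$ be additive, and set $h=\lambda\circ\log$. The value of $h$ on $(g_1-1)\cdots(g_p-1)$ is the image under $\lambda$ of the sum of those terms of the expansion of $\log(g_1\cdots g_p)$ which involve every $\log g_i$. These terms vanish, so $h$ is polynomial of degree at most $p-1$. By Theorem \ref{main-functions}, $h$ vanishes on the image of $R_N(\Gamma_{F'})$. The maps $\lambda$ separate the points of $L$, so this image is trivial.

(2) Let $a$ be given by Theorem \ref{main-functions}, and let $p^r=p^aq$. This is legitimate because $a$ does not depend on $r$. The image of $\rho$ is a pro-$p$ group, and the matrix entries of $\rho$ modulo $p^r$ are polynomial functions of degree at most $n$ on $G_{F'}$. Their multiples by $p^a$ factor through $G_{F'}/R_N(G_{F'})$. Hence so does $\rho$ modulo $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-koszul}]
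Let $r=1$. By Lemma \ref{bar}(2), the complexes $\tau^{\geq1}W_m\cB$, $m\geq1$, form a null system. By Proposition \ref{bar-small}, there is an $e\geq p$ such that $W_n\cB\to\tau^{\geq1}W_e\cB$ is zero in $D$ for all $n\leq p$. Therefore the maps
\[H^i(W_nB(G_F))\to H^i(W_eB(G_F)),\qquad n\leq p,\quad i>0,\]
vanish for all finitely generated $F/k$. Passing to filtered colimits and using Lemma \ref{char-zero}, we see that they vanish for every $F$ containing a primitive $p$-th root of unity. Since $W_{n-e}=0$ and $n+e-1\geq e$, formula (\ref{page}) gives $E_e^{n,i}=0$.
\end{proof}

The restriction $n\leq p$ arises only in Proposition \ref{key}, because the Adams operations modulo $p$ do not distinguish the weights $j$ and $j+p-1$. If all the sheaves $\cH^j$ are pseudo-coherent, the proofs above answer Question \ref{question} positively for every $n$.

\appendix

\section{Homological algebra}\label{appendix}

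Let $\cX$ be a small site with finite limits in which every covering is finite, and let $D$ be the derived category of sheaves of $\Lambda$-modules on $\cX$. For an object $U$, let $\Lambda[U]$ be the free sheaf on $U$. It is flat, and $\Lambda[U]\otimes\Lambda[V]=\Lambda[U\times V]$. The functors $H^i(U,-)$ commute with filtered colimits of sheaves; see \cite[Expos\'e VI, \S5]{SGA4}.

A \emph{null system} is a filtered direct system $(Y_\alpha)$ of complexes of sheaves, concentrated in non-negative degrees, whose colimit is acyclic. We say that $M\in D$ is \emph{$p^a$-small} if $\varinjlim\Hom_D(M,Y_\alpha)$ is killed by $p^a$ for every null system, and \emph{small} if this holds with $a=0$. We say that $M$ is \emph{pseudo-coherent} if it is bounded above and all its shifts are small. These definitions are variants of Brown's criterion for finiteness \cite{Bro}.

\begin{lemma}\label{basic}
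(1) The objects $\Lambda[U][i]$, $i\in\Z$, and the objects of $D^{\leq-1}$ are small.

(2) If $M$ is $p^a$-small, so are $M[1]$ and the retracts of $M$. An extension of a $p^a$-small object by a $p^b$-small object is $p^{a+b}$-small.

(3) If multiplication by $p^a$ on $M$ factors through a small object, then $M$ is $p^a$-small.

(4) If $M\in D^{\leq e}$, where $e\geq 0$, and $p^bH^i(M)=0$ for $0\leq i\leq e$, then $M$ is $p^{b(e+1)}$-small.
\end{lemma}

\begin{proof}
We have $\Hom_D(\Lambda[U][i],Y)=H^{-i}(U,Y)$. By the hypercohomology spectral sequence, this commutes with filtered colimits of complexes concentrated in non-negative degrees. There are no non-zero maps from $D^{\leq-1}$ to such complexes. This proves (1). For (2), note that $(Y_\alpha[-1])$ is a null system whenever $(Y_\alpha)$ is, and use the long exact sequence of $\Hom$. Part (3) follows from the definition. Part (4) follows from (1) and (2), applied to the canonical filtration of $M$.
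\end{proof}

Call an object of $D$ \emph{finite} if it is an iterated extension of finitely many objects $\Lambda[U][i]$. Finite objects are pseudo-coherent, and they are closed under tensor products.

\begin{lemma}\label{tensor}
Let $e\geq0$, and let $M_1,\dots,M_s\in D^{\leq0}$. If every $M_l[-e]$ is small, then $(M_1\otimes^L\dots\otimes^LM_s)[-e]$ is small.
\end{lemma}

\begin{proof}
We first show, by induction on $e\geq-1$, that every small $M\in D^{\leq e}$ receives a map from a finite object of $D^{\leq e}$ with cone in $D^{\leq-1}$. For $e=-1$, take the zero object.

Let $e\geq0$ and $H=H^e(M)$. Let $H_\alpha$ run over the subsheaves of $H$ generated by finitely many sections. The complexes $(H/H_\alpha)[-e]$ form a null system. Thus $M\to(H/H_\alpha)[-e]$ is zero for some $\alpha$, and so $H=H_\alpha$. After passing to finite coverings, the generating sections lift to cocycles. We obtain a finite direct sum $P'$ of objects $\Lambda[U][-e]$, and a map $P'\to M$ which is surjective on $H^e$. Its cone $M'$ is small and lies in $D^{\leq e-1}$. By induction, there is a map $P''\to M'$, with $P''\in D^{\leq e-1}$ finite, whose cone lies in $D^{\leq-1}$. The homotopy pullback of $P''$ along $M\to M'$ is an extension of $P''$ by $P'$, and its map to $M$ has the same cone. This completes the induction.

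Applying this to $M_l[-e]$, we find finite objects $P_l\in D^{\leq0}$ and maps $P_l\to M_l$ with cones in $D^{\leq-e-1}$. The tensor product of these maps has finite source, and its cone again lies in $D^{\leq-e-1}$. We conclude by Lemma \ref{basic}.
\end{proof}

\begin{lemma}\label{pseudo}
Pseudo-coherent objects are closed under shifts, cones, retracts and derived tensor products. If for every $t$ there is a map from a pseudo-coherent object to $M$ with cone in $D^{\leq-t}$, then $M$ is pseudo-coherent.
\end{lemma}

\begin{proof}
The assertion on tensor products follows from Lemma \ref{tensor}, and the others follow from Lemma \ref{basic}(1) and (2).
\end{proof}

\end{document}
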